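\documentclass[aps,prl,onecolumn,12pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{EXACT LAWS OF NONEXPONENTIAL RELAXATION FOR AN INERTIAL PARTICLE
IN A ROUGH LANDSCAPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of a population moving between sinks in a rough potential is derived
from the Klein-Kramers equation without a closure assumption. At weak friction
it is an explicit mixture of exponentials, with an error bound uniform in time
and in the number of wells. The limit laws in this regime are exactly the
completely monotone functions. Random landscapes with dilute sinks follow a
universal one-parameter law, which at low temperature crosses over from a
stretched exponential onset to a power law. For independent barriers the
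exponent of the power law is proved to be the same at every friction.
\end{abstract}
\maketitle

\noindent PACS numbers: 05.10.Gg, 05.40.-a, 64.70.Pf
\medskip

Supercooled liquids, disordered solids and proteins relax in a way that no
single time describes. The data are usually fitted by a stretched exponential or
a power law, and attributed to activated motion in a rough energy landscape
\cite{landscape}. P\'erez-Madrid \cite{pm} modeled this motion by the
Klein-Kramers equation with a sink. On eliminating the velocity he found the
surviving population in the form $n(t)=n(t_0)\exp\{-f(t)\}$, where $f$ is the
integral of a rate that depends on an effective temperature field. Since this
field is a moment of the unknown solution, $f$ is left undetermined, and the two
empirical laws appear only as possible readings of it.

Sharp results for this equation concern the escape from a single metastable well
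\cite{kramers,mm,lrs}, or the weak friction limit in a fixed potential, which is
a diffusion on a graph \cite{fw}. For weakly confining potentials there are
subexponential upper bounds \cite{weak}. Random landscapes with inertia have been
simulated \cite{sune}, but the explicit relaxation laws known to us belong to
overdamped or hopping dynamics \cite{bv,absO,bouchaud}. Closest to our problem
are Le Doussal's solution of the Sinai model with dilute absorbers
\cite{ledoussal} and the flooding picture of Wilkinson, Pradas and Kling
\cite{flood}, who estimate overdamped passage times from the extremes of the
potential.

Here we compute $f$ with the inertia retained and with no assumption on the form
of the solution. We first obtain the whole relaxation function at weak friction,
Eq.~(\ref{main}), for landscapes with arbitrarily many wells. From it we
determine which laws are possible and which one a random landscape selects,
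Eq.~(\ref{universal}). Finally, we derive a power law valid at every friction,
Eq.~(\ref{tail}).

Let a particle of unit mass and friction coefficient $\gamma$ move in a potential
$V(x)$ of class $C^2$. With energies in units of $k_BT$, where $T$ is the bath
temperature, its density obeys
\begin{equation}
\partial_t\widehat\rho=-u\,\partial_x\widehat\rho+V'\partial_u\widehat\rho
+\gamma\,\partial_u(\partial_u+u)\widehat\rho\;. \label{kk}
\end{equation}
The corresponding process $z_t=(x_t,u_t)$ has the generator
\begin{equation}
\cL=\cA+\gamma\cD\partial_u\;,\qquad \cA=u\partial_x-V'\partial_u\;,\qquad
\cD=\partial_u-u\;.
\end{equation}
We write $E=u^2/2+V$, $M(u)=e^{-u^2/2}/\sqrt{2\pi}$, $w=Me^{-V}$ and
$d\mu=w\,dx\,du$, so that $\cD Q=w^{-1}\partial_u(wQ)$. Two sinks at $a$ and
$b=a+L$ absorb the particle at the time $\tau$ when it first reaches one of them.
The population $n(t)$ is the average of the survival probability
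$S(z,t)=\mathbb{P}_z(\tau>t)$ over the initial state $z$. The norms
$\|\cdot\|_q$ refer to $\mu$ on the strip $a<x<b$, whose mass is
$Z=\int_a^be^{-V}dx$. The letter $C$ denotes absolute constants.

We need three general estimates. As $V$ is irrelevant outside $[a,b]$, we may
take it to be confining there, and then $\mu$ is a finite invariant measure.
Invariance gives the first estimate,
\begin{equation}
\big\|\Ex_z[h(z_s);\tau>s]\big\|_q\le\|h\|_q\;,\qquad q=1,2\;. \label{inv}
\end{equation}
The second is the forward-backward martingale inequality of Lyons and Zheng
\cite{lz} in its nonreversible form \cite{klo}. If $Q(s,z)$ is bounded, Lipschitz
in $u$ and zero outside the strip, then
\begin{equation}
\Big\|\Ex_z\int_0^{t\wedge\tau}\cD Q(t-s,z_s)\,ds\Big\|_2
\le4\Big(\gamma^{-1}\int_0^t\|Q(s)\|_2^2\,ds\Big)^{1/2}. \label{fb}
\end{equation}
To verify it we may assume, by mollification, that $Q$ is smooth. Under $\mu$ the
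reversed path $z_{t-s}$ has the generator $-\cA+\gamma\cD\partial_u$. Apply
It\^o's formula to $\int_0^uQ(t-s,x,u')du'$ along the direct and the reversed
path, and call the two martingales $m$ and $\widehat m$. In the sum of the two
formulas the end values and the terms in $\partial_s$ and $\cA$ cancel, leaving
$2\gamma\int_0^{t'}\cD Q\,ds=-m_{t'}-\widehat m_t+\widehat m_{t-t'}$ for
$t'\le t$. Both $m_t$ and $\widehat m_t$ have the second moment
$2\gamma\int_0^t\|Q\|_2^2ds$. By Doob's inequality the $L^2$ norm of the supremum
over $t'$ of the right side is at most five times the square root of this moment,
which proves Eq.~(\ref{fb}).

The third estimate is the transition state bound. If $\tau'$ is the exit time
from an interval $(x_1,x_2)$ and $h\ge0$ is bounded and continuous, then
\begin{equation}
\int_{x_1<x<x_2}\Ex_z[h(z_{\tau'});\tau'\le t]\,d\mu\le
t\int_0^\infty\big[(hw)(x_2,u)+(hw)(x_1,-u)\big]u\,du\;. \label{flux}
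\end{equation}
Indeed, a path that leaves through $x_2$ must cross the layer
$(x_2-\varepsilon,x_2)$, and hence $h(z_{\tau'})\le\liminf_{\varepsilon\to0}
\varepsilon^{-1}\int_0^th(z_s)|u_s|\mathbf 1\{u_s>0,\,0<x_2-x_s<\varepsilon\}ds$.
The same holds at $x_1$, and Fatou's lemma and invariance give Eq.~(\ref{flux}).

Now imagine the landscape flooded and then drained through the sinks. The water
remains at the level
\begin{equation}
H(x)=\min\Big\{\max_{[a,x]}V,\ \max_{[x,b]}V\Big\}\;. \label{level}
\end{equation}
We call the components of the set $\{V<H\}$ lakes. On a lake $H$ is constant,
$V=H$ at both shores, and $V\le H$ all the way to at least one of the sinks. With
a level $H$ we associate the speed $p=\sqrt{2|H|}$ and the rate
\begin{equation}
k(H)=\frac{2\gamma p}{\sqrt{2\pi}}\,e^{-H}\;. \label{rate}
\end{equation}
This is Kramers' energy diffusion rate \cite{kramers} for a well with a flat
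bottom, and it does not depend on the width of the well.

The only property required of the landscape is that its Boltzmann weight averages
out over stretches lying well below the water. Fix $0<\eta\le1/16$. A block is an
interval $B$, contained in a lake of level $H\ge1/\eta$, on which
$|V|\le\eta H$. The landscape is called $\eta$-homogeneous if there are finitely
many disjoint blocks, with complement $R$ in $(a,b)$, such that
\begin{equation}
\sum_B\Big|\int_B(e^{-V}-1)\,dx\Big|+\int_R(1+e^{-V})\,dx\le\eta L\;.
\label{homog}
\end{equation}
This fixes the zero of energy, since it implies $|Z-L|\le\eta L$. It places no
restriction on the derivatives of $V$ or on the number of wells, and the barriers
inside a lake may come arbitrarily close to its level. The friction will be
measured by
\begin{equation}
\theta=\gamma L\,\big(\max_{[a,b]}V\big)^{1/2}\;,
\end{equation}
which is of the order of the energy lost in one flight across the system. We
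assume Eq.~(\ref{homog}) and $\theta\le1$, and set $\delta=\theta^{1/2}$.

Our plan is to construct an approximate solution of the backward equation. Its
part that is odd in $u$ carries probability along thin energy shells, much as
test flows do in the variational principles for nonreversible processes
\cite{gl}. Fix a smooth nonincreasing function $\psi$, equal to $1$ on
$(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$. For a level $\lambda$ and a width
$d\le1$ define
\begin{equation}
\psi_{\lambda,d}=\psi\Big(\frac{E-\lambda}{d}\Big)\;,\qquad
G_{\lambda,d}=-\frac{\sgn u}{2w}\,\partial_E\psi_{\lambda,d}\;,\qquad
\Psi=\int_{|u|}^\infty M(u')\,du'\;.
\end{equation}
Wherever $V(x)\le\lambda$, the function $G=G_{\lambda,d}$ vanishes near $u=0$ and
satisfies $\cA G=0$. There $\Psi-\psi_{\lambda,d}/2$ also vanishes at $u=0$, so
differentiation gives, for any $j(x)$,
\begin{equation}
\cA(jG)=j'uG=j'e^{V}
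+\cD\Big[\,j'\,\frac{\sgn u}{w}\Big(\Psi-\frac12\psi_{\lambda,d}\Big)\Big]\;.
\label{shell}
\end{equation}
At the same points, the substitution $|u|\,du=dE$ yields
\begin{equation}
|G|\le\frac{Ce^\lambda}{d}\;,\qquad
\int(\partial_uG)^2w\,du\le\frac{Ce^\lambda}{d^3}\sqrt{\lambda+1-V}\;,\qquad
\int G_{\lambda,1}^2(1+|u|)\,w\,du\le Ce^\lambda\;. \label{shellbounds}
\end{equation}

Consider a lake $\Lambda$ that contains at least one block, with level $H\ge16$
and rate $k=k(H)$. Write $\psi_-=\psi_{H-\delta,\delta}$,
$\psi_+=\psi_{H,\delta}$ and $\psi_1=\psi_{H/2,1}$. On each block $B$ of
$\Lambda$ put $\sigma=|B|e^{-V}/\int_Be^{-V}dx$, and put $\sigma=0$ elsewhere.
The even and odd trial functions are
\begin{equation}
F=\mathbf 1_\Lambda(x)\int_E^\infty e^{E'-H}\psi_-(E')\,dE'\;,\qquad
g=j_1G_{H/2,1}+j_2G_{H,\delta}\;.
\end{equation}
Here $j_1$ and $j_2$ are continuous, with $j_1'=k(1-\sigma)$ and $j_2'=-k$ on the
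blocks of $\Lambda$, and with zero derivative elsewhere. We take $j_1=0$ outside
these blocks, which is possible because $\sigma$ has mean one on each of them. We
take $j_2=0$ on the side of the lake opposite to the sink into which it drains.
Thus $|j_1|,|j_2|\le k|\Lambda|$, and each $j_i$ is supported where $V$ does not
exceed the level of its shell. The function $F$ vanishes near the shores and
satisfies $\cA F=0$ and $\gamma w\,\partial_uF=-ku\psi_-/2p$ on $\Lambda$. Hence
Eq.~(\ref{shell}) leads to the exact identity
\begin{equation}
\cL(F+g)=-k\sigma e^{V}+\cD\big(Q_\Lambda+\gamma\partial_ug\big)\;,\qquad
Q_\Lambda=\frac{k\sgn u}{w}\,y\;, \label{identity}
\end{equation}
where $y=0$ outside $\Lambda$ and
\begin{equation}
y=\begin{cases}
\frac12\big(\psi_+-|u|\psi_-/p\big)-\frac12(1-\sigma)\psi_1-\sigma\Psi
&\text{on the blocks of }\Lambda\;,\\[2pt]
-|u|\psi_-/2p&\text{on }\Lambda\cap R\;.
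\end{cases}
\end{equation}

Let us show that the last term of Eq.~(\ref{identity}) is small. By
Eq.~(\ref{rate}),
\begin{equation}
\gamma^{-1}\|Q_\Lambda\|_2^2=2k\int_\Lambda J\,dx\;,\qquad
J(x)=p\int y^2e^{E-H}du\;.
\end{equation}
On a block, the first term of $y$ is bounded and vanishes for $E>H+\delta$. The
range $E\le H/2$ contributes at most $CHe^{-H/2}$ to $J$. For $E\ge H/2$ we have
$|u|\ge p/2$, so that $p\,du\le2\,dE$. In the range $H/2\le E\le H-\delta$ both
$\psi_\pm$ equal one, and
\[
\big|1-|u|/p\big|\le|1-u^2/p^2|\le\eta+(H-E)/H\;,
\]
which gives a contribution at most $C(\eta^2+H^{-2})$. The range
$|E-H|\le\delta$ contributes at most $C\delta$. For the other two terms of $y$ we
use $\sigma\le e^{2\eta H}\le e^{H/8}$ and $\Psi\le e^{-u^2/2}$. They contribute
at most $Cpe^{H/4}(pe^{-H/2}+e^{V-H})\le CHe^{-H/4}$. Since $H\ge1/\eta$, it
follows that $J\le C(\eta+\delta)$ on the blocks. On $\Lambda\cap R$,
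\[
J\le\frac1{2p}\int_V^H\sqrt{2(E-V)}\;e^{E-H}dE\le\sqrt{1-V/H}\le1+e^{-V}\;.
\]
Therefore
\begin{equation}
\gamma^{-1}\|Q_\Lambda\|_2^2\le Ck\Big[(\eta+\delta)|\Lambda|
+\int_{\Lambda\cap R}(1+e^{-V})\,dx\Big]\;. \label{Qbound}
\end{equation}
To estimate $g$, note that $ke^H\le\gamma p$ and $\gamma pL\le\sqrt2\,\delta^2$.
Also $\int_a^b(H+1-V)_+^{1/2}dx\le Cp(L+Z)\le CpL$. Then
Eq.~(\ref{shellbounds}) gives
\begin{equation}
|g|\le\frac{Ck|\Lambda|e^H}{\delta}\le C\delta\,\frac{|\Lambda|}{L}\;,\qquad
\gamma\|\partial_ug\|_2^2\le\frac{C\gamma k^2|\Lambda|^2e^HpL}{\delta^3}
\le Ck\delta\,\frac{|\Lambda|^2}{L}\;. \label{gbound}
\end{equation}
Moreover, $0\le1-F\le\delta+\min(1,e^{E-H})$ on $\Lambda$, and on a block the
Maxwellian average of the last term is at most $\sqrt2\,e^{(V-H)/2}\le C\eta$.
Summing over the lakes that contain blocks and using Eq.~(\ref{homog}), we find
\begin{equation}
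\sum_\Lambda\Big(\|\mathbf 1_\Lambda-F\|_1+\|\mathbf 1_\Lambda-\sigma e^V\|_1
+\|g\|_1\Big)\le C(\eta+\delta)L\;. \label{L1}
\end{equation}

We now superpose the lakes, each with its own rate, by setting
$\varphi(s,z)=\sum_\Lambda e^{-ks}(F+g)$. The lakes left out of the sum lie in
$R$. Thus Eqs.~(\ref{gbound}) and (\ref{L1}) show that, for every $s\ge0$,
\begin{equation}
\|\varphi(s)-e^{-k(H)s}\|_1\le C(\eta+\delta)L\;,\qquad
|\varphi|\le C\delta\ \text{ at the sinks}\;. \label{close}
\end{equation}
By Eq.~(\ref{identity}), $(\cL-\partial_s)\varphi=r+\cD Q$, with
\[
r=\sum_\Lambda ke^{-ks}(F+g-\sigma e^V)\;,\qquad
Q=\sum_\Lambda e^{-ks}(Q_\Lambda+\gamma\partial_ug)\;.
\]
Integration over $s$ removes the factors $k$ from all our estimates. We use
Eq.~(\ref{L1}) for $r$, Eq.~(\ref{Qbound}) for the functions $Q_\Lambda$, whose
supports are disjoint, and Eq.~(\ref{gbound}) with Minkowski's inequality for the
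functions $\partial_ug$. The result is
\begin{equation}
\int_0^\infty\|r\|_1\,ds+\gamma^{-1}\int_0^\infty\|Q\|_2^2\,ds
\le C(\eta+\delta)L\;. \label{residual}
\end{equation}
The function $\varphi$ is smooth in $u$, and continuous and piecewise $C^1$ in
$x$. This suffices for It\^o's formula because $x_t$ is $C^1$. Hence
\begin{equation}
\Ex_z[\varphi(0,z_t);\tau>t]+\Ex_z[\varphi(t-\tau,z_\tau);\tau\le t]
=\varphi(t,z)+\Ex_z\int_0^{t\wedge\tau}(r+\cD Q)(t-s,z_s)\,ds\;.
\end{equation}
By Eqs.~(\ref{inv}) and (\ref{close}), the left side differs from $S(z,t)$ by at
most $C(\eta+\delta)L$ in the norm $\|\cdot\|_1$. In the same norm the last term
is at most $CL(\eta+\delta)^{1/2}$, by Eqs.~(\ref{inv}), (\ref{fb}),
(\ref{residual}) and the Schwarz inequality. A final use of Eq.~(\ref{close})
gives our main result, which is trivially true when $\theta>1$.

{\em For every $\gamma>0$ and every $\eta$-homogeneous landscape,
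\begin{equation}
\sup_{t\ge0}\ \frac1L\,\big\|S(\cdot,t)-e^{-k(H(x))t}\big\|_1
\le C\big(\eta^{1/2}+\theta^{1/4}\big)\;, \label{main}
\end{equation}
where $C$ is an absolute constant. In particular, for a population that starts
from equilibrium on $(a,b)$,
\begin{equation}
n(t)=\frac1L\int_a^b\exp\Big\{-2\gamma t\sqrt{|H(x)|/\pi}\;e^{-H(x)}\Big\}dx
+O\big(\eta^{1/2}+\theta^{1/4}\big)\;, \label{population}
\end{equation}
uniformly in $t$.}

The second form follows from Eq.~(\ref{homog}), since $H$ is constant on each
block. Thus $f(t)$ is read off from the flooded landscape. Each lake empties
exponentially, whatever barriers it hides, and all the nonexponential character
comes from the differences between the levels. Smallness of $\theta$ cannot be
dispensed with. For a single lake that nearly fills the system,
Eq.~(\ref{flux}) limits the fraction lost by the time $1/k$ to $C/\theta$, while
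Eq.~(\ref{population}) predicts $1-e^{-1}$.

Equation (\ref{population}) decides which forms of $f$ can occur. Let $t_0$ be
any unit of time, allowed to vary with the system. {\em As $\eta,\theta\to0$,
every pointwise limit of the equilibrium population $n(t_0s)$, $s>0$, is
completely monotone. Conversely, every completely monotone $\Phi$ with
$\Phi(0+)=1$ and $\Phi(\infty)=0$ is a uniform limit of this kind.} The first
statement holds because pointwise limits of mixtures of decaying exponentials are
completely monotone \cite{ssv}. For the second, Bernstein's theorem \cite{ssv}
writes $\Phi(s)$ as the mean of $e^{-\kappa s}$ under a probability law on
$\kappa>0$. Hence $\Phi$ is uniformly approximated by sums
$N^{-1}\sum_ie^{-\kappa_is}$ with $\kappa_1>\dots>\kappa_N$. For large
$\gamma t_0$ the equations $k(H_i)t_0=\kappa_i$ have large solutions
$H_1<\dots<H_N$. Divide $(a,b)$ into $N$ segments of length $\ell$. Take $V=0$
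except for a bump of unit width and height $H_i$ at the left end of the $i$th
segment, and one more of height $H_N$ next to $b$. The flat part of the $i$th
segment is a block of level $H_i$, and Eq.~(\ref{homog}) holds with
$\eta=\max(4/\ell,1/H_1)$. It remains to take $\ell$ and $\gamma t_0$ large, and
then $\gamma$ small at fixed $\gamma t_0$. So every stretched exponential
$\exp(-s^\beta)$ with $0<\beta\le1$, and every power law $(1+s)^{-\nu}$ with
$\nu>0$, is produced by Eq.~(\ref{kk}) over the entire range of $s$. Compressed
exponentials, $\beta>1$, are excluded.

A random landscape needs no such tuning. Let $V$ be stationary and ergodic, with
$\langle e^{-V(0)}\rangle=1$, where brackets denote the disorder average. Let the
sinks form an independent Poisson process of density $c$. We suppose that the
high barriers obey Gumbel statistics: there are $E_c\to\infty$ and
$0<\alpha\le\infty$ such that, as $c\to0$,
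\begin{equation}
\mathrm{Prob}\Big(\max_{[0,\xi/c]}V\le E_c+\varepsilon\Big)\to
\exp\big(-\xi e^{-\alpha\varepsilon}\big)\qquad(\xi>0,\ \varepsilon\ne0)\;.
\label{gumbel}
\end{equation}
The particle starts at the origin with a weight $\rho_0(V,u)\ge0$ that is
independent of $c$ and $\gamma$ and satisfies $\langle\int\rho_0du\rangle=1$. The
mean population is $\overline n(t)=\langle\int\rho_0S(0,u,t)du\rangle$. The
choice $\rho_0=w(0,u)$ describes equilibrium, and
$\rho_0\propto e^{-ET/T_1}$ describes a quench from any temperature $T_1$ for
which this weight is normalizable. We let $c\to0$ with
$\gamma E_c^{1/2}/c\to0$.

Let $(a,b)$ be the sink-free interval containing the origin. Then $-ca$ and $cb$
are independent exponential variables of mean one, and $\theta\to0$ in
probability. The event $H(0)>E_c+\varepsilon$ requires a barrier above this level
on each side. By inclusion and exclusion, Eq.~(\ref{gumbel}) gives
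\begin{equation}
\mathrm{Prob}\big(H(0)>E_c+\varepsilon\big)\to
1-\frac2{1+e^{-\alpha\varepsilon}}+\frac1{(1+e^{-\alpha\varepsilon})^2}
=\frac1{(1+e^{\alpha\varepsilon})^2}\;. \label{Hlaw}
\end{equation}
In particular $H(0)\to\infty$ in probability. Next, any field $Y(x)\ge0$ that is
jointly stationary with $V$ and the sinks satisfies
\begin{equation}
\langle Y(0)\rangle=\Big\langle L^{-1}\int_a^bY(x)\,dx\Big\rangle\;,
\label{transport}
\end{equation}
as is seen by inserting $1=L^{-1}\int_a^bdx$ on the left and shifting the origin
to $x$.

To check Eq.~(\ref{homog}), fix $\eta$, lay down a grid of mesh $\ell$ with a
uniform random offset, and keep those cells that are blocks. The cell containing
the origin is kept with probability tending to one. By Eq.~(\ref{transport}), the
mean of the left side of Eq.~(\ref{homog}) divided by $L$ is then at most
$\langle|\ell^{-1}\int_0^\ell e^{-V}dx-1|\rangle+o(1)$. The ergodic theorem makes
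this arbitrarily small for large $\ell$. Thus the landscape is
$\eta$-homogeneous with probability tending to one, and
$\langle|Z/L-1|\rangle\to0$. The left side of Eq.~(\ref{main}) never exceeds
$Z/L$ and $\eta$ is arbitrary, so its mean tends to zero. Using
Eq.~(\ref{transport}) again,
\[
\sup_t\Big\langle\int w(0,u)\,\big|S(0,u,t)-e^{-k(H(0))t}\big|\,du\Big\rangle\to0\;.
\]
The same holds with $\rho_0$ in place of $w$, because the difference is bounded
by one and $\langle\int(\rho_0-Kw)_+du\rangle\to0$ as $K\to\infty$.

The weight $\int\rho_0du$ also drops out of the average of $e^{-k(H(0))t}$. For
fixed $x$ we have $H(x)=H(0)$ with probability tending to one. By stationarity we
may therefore replace the weight by the mean of its translates over $[0,\ell]$,
and this tends to one in $L^1$ as $\ell\to\infty$. Finally, Eq.~(\ref{Hlaw})
shows that $k(H(0))/k(E_c)$ converges in law to a variable $\kappa$ with
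distribution function $(1+\kappa^{-\alpha})^{-2}$, or to $1$ if $\alpha=\infty$.
Averaging $e^{-\kappa s}$ and integrating by parts, we arrive at the following
law.

{\em Under the hypothesis (\ref{gumbel}), if $c\to0$ and
$\gamma E_c^{1/2}/c\to0$, then
\begin{equation}
\overline n\big(s/k(E_c)\big)\to\Phi_\alpha(s)
=\int_0^\infty\frac{e^{-\xi}\,d\xi}{\big[1+(s/\xi)^\alpha\big]^2}\;,\qquad
\Phi_\infty(s)=e^{-s}\;, \label{universal}
\end{equation}
uniformly in $s\ge0$ and for every initial weight $\rho_0$.}

The convergence is uniform because the functions are monotone and the limit is
continuous and vanishes at infinity. By dominated convergence,
\begin{equation}
-\ln\Phi_\alpha(s)\sim2\Gamma(1-\alpha)\,s^\alpha\quad(s\to0,\ \alpha<1)\;,
\qquad
\Phi_\alpha(s)\sim\Gamma(1+2\alpha)\,s^{-2\alpha}\quad(s\to\infty,\ \alpha<\infty)\;.
\label{asymptotics}
\end{equation}
Hence the two forms of $f$ suggested in Ref.~\cite{pm} are the two ends of a
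single function, and their exponents are tied to each other. The limit retains no
memory of the temperature before the quench.

A concrete example is the landscape of independent barriers
\begin{equation}
V(x)=V_0+\sum_{i\in\mathbb Z}h_i\,\chi(x-i-\omega)\;. \label{bumps}
\end{equation}
Here $\chi\ge0$ is a smooth bump with a single peak of height one, supported in
$(1/4,3/4)$, the offset $\omega$ is uniform in $[0,1)$, and $V_0$ fixes the
normalization. The heights $h_i$ are independent exponential variables of mean
$T_g/T$, like the trap depths of Ref.~\cite{bouchaud}. Then Eq.~(\ref{gumbel})
holds with $\alpha=T/T_g$ and $E_c=V_0+\alpha^{-1}\ln(1/c)$. Up to logarithms the
relaxation time is $\gamma^{-1}c^{-1/\alpha}$, whereas overdamped barrier models
give $\gamma c^{-2}$ for $\alpha>1$ and $\gamma c^{-1-1/\alpha}$ for $\alpha<1$
\cite{absO}. Inertia thus changes the scaling even at times much longer than
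$\gamma^{-1}$.

Gaussian landscapes behave differently. Take a smooth stationary Gaussian process
of mean $v^2/2$ and variance $v^2$, whose covariance is $o(1/\ln x)$. Its maximum
on $[0,\ell]$ differs from $v^2/2+v\sqrt{2\ln\ell}$ by a quantity that tends to
zero in probability \cite{llr}. Thus $\alpha=\infty$, and the relaxation is a
simple exponential with $E_c=v^2/2+v\sqrt{2\ln(1/c)}$.

The error in Eq.~(\ref{main}) is additive, so it says nothing about the far tail
at fixed $c$ and $\gamma$. The shells $G$ give access to this tail too, and at
any friction. For an arbitrary potential let $\Delta=\max(H-V)$ and
$\Omega=1+\max V-\min V$, with extrema taken on $[a,b]$, and let $x_*$ be a point
where $V$ is largest. Given a bounded continuous function $h(z)$, put
$\overline h=\int hM\,du$ and
\begin{equation}
g(x,u)=-\int_{x_*}^xe^{-V(x')}\,\overline h(x')\,G_{H(x'),1}(x,u)\,dx'\;.
\end{equation}
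In this integral $V(x)\le H(x')$, so Eq.~(\ref{shell}) gives
$\cL g=-h+\cD(Q_1-Q_2+\gamma\partial_ug)$, where
\[
Q_1=\frac1M\int_{-\infty}^u(h-\overline h)M\,du'\;,\qquad
Q_2=e^{-V}\overline h\,\frac{\sgn u}{w}\Big(\Psi-\frac12\psi_{H(x),1}\Big)\;.
\]
Expansion in Hermite polynomials shows that $\|Q_1\|_2\le\|h\|_2$. Since
$\int(\Psi^2+\psi_{H,1}^2)w^{-1}du\le Ce^H$, we also have
$\|Q_2\|_2^2\le Ce^\Delta\|h\|_2^2$. Let
$I=\int_a^be^{H/2-V}|\overline h|\,dx$, so that $I^2\le Le^\Delta\|h\|_2^2$.
Minkowski's inequality and Eq.~(\ref{shellbounds}) give $\|g\|_2^2\le CI^2L$ and
$\|\partial_ug\|_2^2\le CI^2L\sqrt\Omega$, and also $\int g^2|u|w\,du\le CI^2$ at
either sink. It\^o's formula for $g$, together with
Eqs.~(\ref{inv})--(\ref{flux}), now yields
\begin{equation}
\Big\|\Ex_z\int_0^{t\wedge\tau}h(z_s)\,ds\Big\|_2^2\le
Ce^\Delta\Big[L^2+t\big(L+\gamma^{-1}+\gamma L^2\sqrt\Omega\,\big)\Big]\|h\|_2^2\;.
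\end{equation}
As in the time-averaged approach to hypocoercivity \cite{clw}, we iterate this
bound. Because $2L\le\gamma^{-1}+\gamma L^2$, the operator
$\mathcal Bh=t_*^{-1}\Ex_z\int_0^{t_*\wedge\tau}h\,ds$ has $L^2$ norm at most
$1/e$ when $t_*$ is a sufficiently large absolute multiple of
$e^\Delta(\gamma^{-1}+\gamma L^2\sqrt\Omega)$. As $S$ decreases with time,
$S(\cdot,Nt_*)\le\mathcal B^N1$ for every integer $N\ge1$. Therefore
\begin{equation}
\|S(\cdot,t)\|_1\le Ze^{1-t/t_*}\;,\qquad
t_*=Ce^\Delta\big(\gamma^{-1}+\gamma L^2\sqrt\Omega\,\big)\;. \label{upper}
\end{equation}

We apply this to the landscape (\ref{bumps}) with equilibrium initial data, for
which $\overline n=\langle L^{-1}\|S\|_1\rangle$ by Eq.~(\ref{transport}), and
$Z/L\le e^{-V_0}$. Looking from any point in the direction away from the highest
peak, one sees that $\Delta$ is at most the second largest of the heights of the
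bumps meeting $[a,b]$. There are at most $L+2$ such bumps. Thus, for small
$\varepsilon>0$, the probability that $\Delta>(1-2\varepsilon)\ln t$ is at most
$\langle(L+2)^2\rangle\,t^{-2\alpha(1-2\varepsilon)}$. Since $L$ and $\Omega$
have moments of all orders, the probability that $t_*e^{-\Delta}>t^\varepsilon$
decays faster than any power of $t$. Outside these two events
$t/t_*\ge t^\varepsilon$, and Eq.~(\ref{upper}) makes the population negligible.

Conversely, with probability proportional to $t^{-2\alpha}$ there is no sink in
$[0,3]$ and both $h_0$ and $h_1$ exceed $\ln(4t)$. The interval between these two
peaks has mass at least $e^{-V_0}/2$. By Eq.~(\ref{flux}), at most $e^{-V_0}/4$
of it leaves before the time $t$. As $L$ is independent of the heights,
$\overline n(t)$ is bounded below by a positive multiple of $t^{-2\alpha}$.
Combining the two bounds we conclude that, {\em for the landscape (\ref{bumps})
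with equilibrium initial data, at every fixed $\gamma>0$ and $c>0$,}
\begin{equation}
\lim_{t\to\infty}\frac{\ln\overline n(t)}{\ln t}=-\frac{2T}{T_g}\;. \label{tail}
\end{equation}
This agrees with the exponent in Eq.~(\ref{asymptotics}). As in the overdamped
Sinai model \cite{ledoussal}, the tail is carried by rare deep enclosures that
contain no sink.

In summary, the one-dimensional Klein-Kramers equation produces both stretched
exponential and algebraic relaxation, with no effective temperature or
distribution of waiting times put in by hand. At weak friction the relaxation
function is fixed by the flood level of the landscape, and for random landscapes
obeying Eq.~(\ref{gumbel}) its shape depends on one parameter only. When $\theta$
is not small, a particle that leaves one lake may be captured by another. In that
regime we have determined the exponent of the tail for independent barriers, and
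the full relaxation function remains open.

\begin{thebibliography}{99}
\bibitem{landscape} R. G. Palmer, D. L. Stein, E. Abrahams, and P. W. Anderson,
Phys. Rev. Lett. {\bf 53}, 958 (1984); P. G. Debenedetti and F. H. Stillinger,
Nature {\bf 410}, 259 (2001).
\bibitem{pm} A. P\'erez-Madrid, {\em A simple model for nonexponential relaxation
in complex dynamics}, arXiv preprint (January 2004).
\bibitem{kramers} H. A. Kramers, Physica {\bf 7}, 284 (1940).
\bibitem{mm} V. I. Mel'nikov and S. V. Meshkov, J. Chem. Phys. {\bf 85}, 1018
(1986).
\bibitem{lrs} S. Lee, M. Ramil, and I. Seo, arXiv:2503.12610.
\bibitem{fw} M. Freidlin and M. Weber, Ann. Probab. {\bf 26}, 925 (1998);
M. I. Freidlin and A. D. Wentzell, {\em Random Perturbations of Dynamical
Systems}, 3rd ed. (Springer, 2012), Chap.~8.
\bibitem{weak} C. Cao, arXiv:1801.10354; G. Brigati, G. Stoltz, A. Q. Wang, and
L. Wang, arXiv:2407.16033.
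\bibitem{sune} M. Su\~n\'e Simon, J. M. Sancho, and K. Lindenberg, Eur. Phys.
J. B {\bf 87}, 201 (2014).
\bibitem{bv} B. Ya. Balagurov and V. G. Vaks, Sov. Phys. JETP {\bf 38}, 968
(1974); M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. {\bf 28},
525 (1975).
\bibitem{absO} S. Alexander, J. Bernasconi, W. R. Schneider, and R. Orbach, Rev.
Mod. Phys. {\bf 53}, 175 (1981).
\bibitem{bouchaud} J.-P. Bouchaud, J. Phys. I (France) {\bf 2}, 1705 (1992).
\bibitem{ledoussal} P. Le Doussal, arXiv:0906.0267.
\bibitem{flood} M. Wilkinson, M. Pradas, and G. Kling, arXiv:2008.07854.
\bibitem{lz} T. J. Lyons and W. Zheng, Ast\'erisque {\bf 157--158}, 249 (1988).
\bibitem{klo} L. Wu, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 35}, 121
(1999); T. Komorowski, C. Landim, and S. Olla, {\em Fluctuations in Markov
Processes} (Springer, 2012), Chap.~2.
\bibitem{gl} A. Gaudilli\`ere and C. Landim, Probab. Theory Relat. Fields
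{\bf 158}, 55 (2014).
\bibitem{ssv} R. L. Schilling, R. Song, and Z. Vondra\v{c}ek, {\em Bernstein
Functions}, 2nd ed. (De Gruyter, 2012), Chap.~1.
\bibitem{llr} M. R. Leadbetter, G. Lindgren, and H. Rootz\'en, {\em Extremes and
Related Properties of Random Sequences and Processes} (Springer, 1983), Chap.~8.
\bibitem{clw} Y. Cao, J. Lu, and L. Wang, Arch. Ration. Mech. Anal. {\bf 247}, 90
(2023).
\end{thebibliography}

\end{document}
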